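\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}

\title{A seven-point proof of the sharp lower bound\\
for the amenability constant of a Fourier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi proved that the Fourier algebra of a non-abelian locally compact group $G$ has amenability constant at least $3/2$. He deduced this from a formula for the Fourier--Stieltjes norm of the anti-diagonal in terms of Plancherel measure. We prove the bound directly, by evaluating at seven points of $G\times G$ and applying the Cauchy--Schwarz inequality once. We also give a short, independent proof of the formula.
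\end{abstract}

\section{Introduction}

\subsection*{Definitions}

All representations are unitary. For a discrete group $\Lambda$, the Fourier--Stieltjes algebra $B(\Lambda)$ consists of the coefficients $f=\ip{\rho(\cdot)\xi}{\eta}$ of representations $\rho$. The norm $\|f\|_B$ is the minimum of $\|\xi\|\|\eta\|$ over all such expressions, and $B(\Lambda)$ is isometrically the dual of $C^*(\Lambda)$. For a locally compact group $G$, the Fourier algebra $A(G)$ is defined in the same way using only the left regular representation $\lambda$. See \cite{Eymard} for these basic facts.

The \emph{amenability constant} $\AM(A)$ of a Banach algebra $A$ is the infimum of $\sup_i\|m_i\|$ over all bounded approximate diagonals. These are the bounded nets $(m_i)$ in the Banach space projective tensor product $A\ptp A$ such that
\begin{equation}\label{eq:diag}
a\cdot m_i-m_i\cdot a\to0,\qquad a\,\Delta(m_i)\to a\qquad(a\in A),
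\end{equation}
where $\Delta$ is multiplication. If there is no such net, then $\AM(A)=\infty$.

For any group $G$, let $\phi$ be the indicator function of the \emph{anti-diagonal} $\{(g,g^{-1}):g\in G\}$, so that $\phi(s,t)=\delta_e(st)$. Regard $G\times G$ as discrete and put
\[
\AD(G)=\|\phi\|_{B(G\times G)},
\]
with $\AD(G)=\infty$ if $\phi\notin B(G\times G)$.

\subsection*{The theorems and their history}

We reprove the principal result of \cite{Choi}, and also the ``main formula'' from which it is derived there.

\begin{theorem}[{\cite[Theorem 1.6]{Choi}}]\label{t:A}
Every non-abelian group $G$ satisfies $\AD(G)\ge3/2$. Every non-abelian locally compact group $G$ satisfies $\AM(A(G))\ge3/2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Choi}}]\label{t:B}
Let $G$ be a countable virtually abelian group. Write $d_\pi$ for the degree of $\pi\in\widehat G$, and let $\nu$ be the Plancherel measure, normalized by $\int d_\pi\,d\nu(\pi)=1$. Then
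\[
\AD(G)=\int_{\widehat G}d_\pi^2\,d\nu(\pi).
\]
\end{theorem}

Johnson \cite{Johnson} proved that $\AM(A(G))\ge3/2$ for finite non-abelian groups, and that this is sharp. Building on \cite{FR05}, Runde \cite{Runde} showed that $\AM(A(G))\ge\AD(G)$ and asked whether Johnson's bound holds in general. Forrest and Runde \cite{FR11} obtained the constant $2/\sqrt3$. As noted in \cite{Choi}, the constant $9/7$ follows from the work of Mudge and Pham \cite{MP}, with a Schur multiplier norm computed by Levene \cite{Levene}.

Choi's is the only earlier proof of Theorem~\ref{t:A} that we know of, and it is the one cited in the recent paper \cite{CG}. It first reduces to countable virtually abelian groups, using the Forrest--Runde theorem \cite{FR05}, which rests on Host's idempotent theorem. It then proves Theorem~\ref{t:B}. That step uses the Plancherel theorem, a measurable selection of irreducible representations, a Borel identification of $(G\times G)^\wedge$ with $\widehat G\times\widehat G$, and Arsac's non-abelian Bochner theorem \cite{Arsac}. Finally it estimates the Plancherel measure of the set of one-dimensional representations.

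\subsection*{What is new}

Our proof of Theorem~\ref{t:A}, in Section~\ref{s:A}, uses none of these steps. It rests on one inequality that holds in every group and follows from the parallelogram law and Cauchy--Schwarz.

Our proof of Theorem~\ref{t:B}, in Section~\ref{s:B}, starts from the identity that defines $\nu$ and writes down a norming sequence in $C^*(G\times G)$. It needs no measurable selection, no description of $(G\times G)^\wedge$, and no form of Arsac's theorem.

Section~\ref{s:more}, which is not needed for either theorem, gives three short applications. The first is a new proof of Choi's classification of the groups with $\AD(G)=3/2$. The other two appear to be new results: Theorem~\ref{t:A} holds in the cb-multiplier norm, and $\AM(A(G))=\AD(G)$ for every discrete group.

Testing an idempotent on a small configuration of points is a method of Saeki \cite{Saeki}; compare the test function in \cite[Lemma 3.2]{MP}. The bound $9/7$ already uses two points $u,v$ of a set whose products $uv,vu$ lie outside it \cite[proof of Theorem 2.2]{MP}. Our additions are the palindrome $uvu$ and the inequality that exploits it. The use of the flip operator in Section~\ref{s:B} comes from \cite{Choi}.

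\section{Proof of Theorem \ref{t:A}}\label{s:A}

\begin{lemma}\label{l:seven}
Let $u,v$ be elements of a discrete group $\Lambda$, and put
\[
L(f)=f(e)+2f(u)+f(u^2)+f(v)-f(uv)-f(vu)+f(uvu).
\]
Then $|L(f)|\le4\|f\|_B$ for every $f\in B(\Lambda)$.
\end{lemma}

\begin{proof}
Let $f=\ip{\rho(\cdot)\xi}{\eta}$, $U=\rho(u)$ and $V=\rho(v)$. Then
\[
L(f)=\ip{(1+U)^2\xi}{\eta}+\ip{(1-U)V(1-U)\xi}{\eta}.
\]
This is the inner product of the two vectors
\begin{equation}\label{eq:vectors}
(\xi+U\xi)\oplus V(\xi-U\xi)
\qquad\text{and}\qquad
(\eta+U^*\eta)\oplus(\eta-U^*\eta).
\end{equation}
By the parallelogram law their norms are $2\|\xi\|$ and $2\|\eta\|$. Apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Choose $x,y\in G$ with $xy\ne yx$, and take $u=(x,x^{-1})$ and $v=(y,y^{-1})$ in $\Lambda=G\times G$. The points $e$, $u$, $u^2$, $v$ and $uvu=(xyx,(xyx)^{-1})$ lie on the anti-diagonal. The points $uv=(xy,(yx)^{-1})$ and $vu=(yx,(xy)^{-1})$ do not. So $L(\phi)=6$, and Lemma~\ref{l:seven} gives $\AD(G)\ge3/2$.

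The second assertion follows from Runde's inequality $\AM(A(G))\ge\AD(G)$ \cite[Lemma~3.1]{Runde}, whose proof we recall. If $a=\ip{\lambda(\cdot)\xi}{\eta}$ and $b=\ip{\lambda(\cdot)\xi'}{\eta'}$, then
\[
a(s)b(t^{-1})=\ip{(\lambda(s)\otimes\lambda(t))(\xi\otimes\overline{\eta'})}{\eta\otimes\overline{\xi'}}.
\]
Hence for $m\in A(G)\ptp A(G)$, the function $\check m(s,t)=m(s,t^{-1})$ satisfies $\|\check m\|_B\le\|m\|$. For a bounded approximate diagonal, \eqref{eq:diag} gives
\[
(a(s)-a(t))\,m_i(s,t)\to0,\qquad a(s)\,m_i(s,s)\to a(s)\qquad(a\in A(G);\ s,t\in G).
\]
Since $A(G)$ separates points and has no common zero, $\check m_i\to\phi$ pointwise. Closed balls of $B(\Lambda)=C^*(\Lambda)^*$ are closed under pointwise limits, so $\AD(G)\le\sup_i\|m_i\|$.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

We use the two standard facts that underlie the statement. The irreducible representations of a virtually abelian group have degrees bounded by some $D<\infty$ \cite[Satz~5]{Thoma}. For countable such $G$, the functions $\pi\mapsto\Tr\pi(g)$ are measurable and the Plancherel measure satisfies
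\begin{equation}\label{eq:planch}
\int_{\widehat G}\Tr\pi(g)\,d\nu(\pi)=\delta_e(g)\qquad(g\in G).
\end{equation}
This is the defining Plancherel identity, applied to point masses \cite[Section~7.5]{Folland}. In particular $\nu$ is finite.

\paragraph{Upper bound.}
Represent each class in $\widehat G$ by any matrix representation $\pi$. Let $\tilde\pi$ be the representation of $C^*(G\times G)$ given by $\tilde\pi(s,t)=\pi(s)\otimes\pi(t)$. Let $X_\pi=\sum_{j,k}E_{jk}\otimes E_{kj}$ be the flip on $\mathbb C^{d_\pi}\otimes\mathbb C^{d_\pi}$, where the $E_{jk}$ are matrix units. It is a self-adjoint unitary, and $\Tr(X_\pi(S\otimes T))=\sum_{j,k}S_{kj}T_{jk}=\Tr(ST)$. So the functional
\[
\omega_\pi(a)=\Tr\bigl(X_\pi\tilde\pi(a)\bigr)\qquad(a\in C^*(G\times G))
\]
has norm at most $d_\pi^2$ and takes the value $\Tr\pi(st)$ at $(s,t)$. Identify $\phi$ with the functional that it defines on the group algebra. By \eqref{eq:planch},
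\begin{equation}\label{eq:phi}
\phi(a)=\int_{\widehat G}\omega_\pi(a)\,d\nu(\pi)
\end{equation}
for every finitely supported $a$. Therefore $\AD(G)\le\int d_\pi^2\,d\nu(\pi)$. Taking norm limits shows that the integrand is measurable, and that \eqref{eq:phi} holds, for all $a\in C^*(G\times G)$.

\paragraph{Lower bound.}
Since $G$ is countable, it carries a probability measure $\mu$ with $\mu(g)=\mu(g^{-1})>0$ for all $g$. Its convolution powers define self-adjoint contractions
\[
a_n=\sum_{g\in G}\mu^{*n}(g)\,(g,g^{-1})\in C^*(G\times G).
\]
We claim that $\tilde\pi(a_n)\to X_\pi/d_\pi$ for each $\pi$. Write $d=d_\pi$, and consider the operator
\[
\Phi(M)=\sum_{g}\mu(g)\,\pi(g)M\pi(g)^{-1}
\]
on $M_d(\mathbb C)$ with the Hilbert--Schmidt inner product. It is a self-adjoint average of unitary operators. If $\Phi(M)=\pm M$, strict convexity forces $\pi(g)M\pi(g)^{-1}=\pm M$, with the same sign, for every $g$. Taking $g=e$ shows that $-1$ is not an eigenvalue, and Schur's lemma shows that the fixed space is $\mathbb CI$. Hence $\Phi^n$ tends to the orthogonal projection $M\mapsto\Tr(M)I/d$. The linear isomorphism $S\otimes T\mapsto(M\mapsto SMT)$ sends $\tilde\pi(a_n)$ to $\Phi^n$ and sends $X_\pi/d$ to this projection. This proves the claim.

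Now let $h(r)=\max(-1,\min(1,Dr))$. Then $\|h(a_n)\|\le1$. Since $h(\pm1/d_\pi)=\pm1$,
\[
\tilde\pi(h(a_n))=h(\tilde\pi(a_n))\longrightarrow h(X_\pi/d_\pi)=X_\pi .
\]
So $\omega_\pi(h(a_n))\to\Tr(X_\pi^2)=d_\pi^2$ for every $\pi$. By \eqref{eq:phi} and dominated convergence,
\[
\AD(G)\ge\lim_n|\phi(h(a_n))|=\int_{\widehat G}d_\pi^2\,d\nu(\pi).
\]
This proves Theorem~\ref{t:B}. \qed

\section{Three applications}\label{s:more}

\subsection*{The case of equality}

\begin{proposition}[{\cite[Theorem 1.7]{Choi}}]
A group $G$ with centre $Z$ satisfies $\AD(G)=3/2$ if and only if $|G:Z|=4$.
\end{proposition}

\begin{proof}
The indicator function of a subgroup is positive definite, so it has norm $1$. In particular $\AD(G)=1$ when $G$ is abelian, and we may assume that $G$ is non-abelian.

Suppose that $\AD(G)=3/2$, and write $\phi=\ip{\rho(\cdot)\xi}{\eta}$ with $\|\xi\|^2=\|\eta\|^2=3/2$. Fix $x\notin Z$, with centralizer $C_x$. For $y\notin C_x$ define $u,v,U,V$ as in Section~\ref{s:A}. The vectors \eqref{eq:vectors} have norm $\sqrt6$ and inner product $6$, so they are equal. Thus $V(\xi-U\xi)=\eta-U^*\eta$ does not depend on $y\notin C_x$. For $g=(s^{-1},t)$, neither does
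\[
\ip{\rho(g)V(\xi-U\xi)}{\eta}=\phi(gv)-\phi(gvu)
=\delta_{yty^{-1}}(s)-\delta_{yxty^{-1}x^{-1}}(s).
\]
If $t\in C_x$, these two point masses are distinct, because $ty^{-1}$ does not commute with $x$. Hence for each $t\in C_x$, the element $yty^{-1}$ is independent of $y\notin C_x$. Taking $t=x$ shows that $x$ has exactly two conjugates, so $|G:C_x|=2$. Replacing $y$ by $yc$ with $c\in C_x$ shows that $C_x$ is abelian.

So if $xy\ne yx$, then $C_x$ and $C_y$ are distinct abelian subgroups of index $2$. They generate $G$, and therefore $Z=C_x\cap C_y$, which has index $4$.

Conversely, suppose that $|G:Z|=4$. Since $G$ is non-abelian, $G/Z$ is not cyclic, so $G/Z\cong(\mathbb Z/2)^2$. Commutators are then central and define an alternating bimultiplicative map on $G/Z$. Hence $[G,G]=\{e,z\}$ for a central involution $z$. Write
\[
\phi=\tfrac12(\phi_++\phi_-),\qquad\phi_\pm(s,t)=\delta_e(st)\pm\delta_z(st).
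\]
Then $\phi_+$ is the indicator function of a subgroup $H$ of $G\times G$, so $\|\phi_+\|_B=1$. The subgroup $K=H\cap(Z\times Z)$ has index $4$ in $H$, and $\phi_-(gk)=\phi_-(g)\phi_-(k)$ for $g\in G\times G$ and $k\in K$. Let $\sigma$ be left translation on the Hilbert space of functions $F$ on $G\times G$ with
\[
F(gk)=F(g)\phi_-(k)\quad(k\in K),\qquad\|F\|^2=\sum_{gK}|F(g)|^2<\infty .
\]
In this space $\phi_-1_K$ has norm $1$ and $\phi_-$ has norm $2$, and $\phi_-(g)=\ip{\sigma(g)(\phi_-1_K)}{\phi_-}$. So $\|\phi_-\|_B\le2$ and $\AD(G)\le3/2$. Theorem~\ref{t:A} gives equality.
\end{proof}

\subsection*{The cb-multiplier norm}

Let $A_{cb}(G)$ be the completion of $A(G)$ in the completely bounded multiplier norm. The earlier constants $2/\sqrt3$ and $9/7$ also apply to this algebra, which is not treated in \cite{Choi}. We use two published facts. On a discrete group, $\|f\|_{cb}$ is the infimum of $\|\alpha\|_\infty\|\beta\|_\infty$ over bounded Hilbert space valued maps with $f(st)=\ip{\alpha(t)}{\beta(s)}$ \cite{BF}. Also, $\AM(A_{cb}(G))\ge\|\phi\|_{cb}$, where $G\times G$ is again taken discrete \cite[Proposition~3.3]{FR11}.

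\begin{proposition}
Lemma~\ref{l:seven} holds with $\|f\|_{cb}$ in place of $\|f\|_B$. Hence $\AM(A_{cb}(G))\ge3/2$ for every non-abelian locally compact group $G$.
\end{proposition}

\begin{proof}
Put $\alpha_n^\pm=\alpha(v^n)\pm\alpha(v^nu)$ and $\beta_n^\pm=\beta(v^{-n})\pm\beta(uv^{-n})$. For every $n$,
\[
L(f)=\ip{\alpha_n^+}{\beta_n^+}+\ip{\alpha_{n+1}^-}{\beta_n^-}.
\]
The parallelogram law gives $\|\alpha_n^+\|^2+\|\alpha_n^-\|^2\le4\|\alpha\|_\infty^2$, and likewise for $\beta$. Sum over $1\le n\le N$ and apply Cauchy--Schwarz to get
\[
N|L(f)|\le4\sqrt{N(N+1)}\,\|\alpha\|_\infty\|\beta\|_\infty .
\]
Divide by $N$ and let $N\to\infty$. The second assertion follows from $L(\phi)=6$.
\end{proof}

\subsection*{The amenability constant for discrete groups}

The next result settles the discrete case of \cite[Question~6.1]{Choi} and \cite[Conjecture~1.2]{CG}.

\begin{proposition}
Every discrete group $G$ satisfies $\AM(A(G))=\AD(G)$.
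\end{proposition}

\begin{proof}
We must show that $\AM(A(G))\le\AD(G)$, so assume that $\AD(G)<\infty$. This forces $G$ to be virtually abelian \cite[Proposition~3.2]{Runde}. Let $F\subseteq G$ be finite and let $\varepsilon>0$. The subgroup $H$ generated by $F$ is countable and virtually abelian, hence amenable. So there is a finitely supported $w\in A(H)$ with $\|w\|\le1$ and $|w-1|<\varepsilon$ on $F$: take $w(g)=|gE\cap E|/|E|$ for a suitable F\o lner set $E$.

Put $m=\sum_g w(g)^2\,\delta_g\otimes\delta_g$. Since $\Tr\pi(st^{-1})=\sum_{j,k}\pi_{jk}(s)\overline{\pi_{jk}(t)}$, identity \eqref{eq:planch} for $H$ gives
\[
m=\int_{\widehat H}\ \sum_{j,k=1}^{d_\pi}(w\,\pi_{jk})\otimes(w\,\overline{\pi_{jk}})\;d\nu(\pi).
\]
The integrand takes values in a fixed finite-dimensional space, and its coordinates $w(s)w(t)\Tr\pi(st^{-1})$ are measurable. The functions $\pi_{jk}$ and $\overline{\pi_{jk}}$ lie in the unit ball of $B(H)$, so they multiply $A(H)$ contractively. By Theorem~\ref{t:B}, and by restriction of coefficients from $G\times G$ to $H\times H$,
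\[
\|m\|_{A(H)\ptp A(H)}\le\int_{\widehat H}d_\pi^2\,d\nu(\pi)=\AD(H)\le\AD(G).
\]
Extension by zero is a contraction from $A(H)$ to $A(G)$, so the same bound holds in $A(G)\ptp A(G)$. We have $a\cdot m=m\cdot a$ for all $a\in A(G)$, and $\Delta(m)=w^2$. As $F$ increases and $\varepsilon\to0$, we have $aw^2\to a$ for finitely supported $a$, and hence by density for all $a\in A(G)$. So these elements $m$ form an approximate diagonal bounded by $\AD(G)$.
\end{proof}

\end{document}
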